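\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\newcommand{\step}[1]{\par\smallskip\noindent{\sl #1}\ }

\begin{document}

\title[Short proofs for the Keller-Segel equation]
{Short proofs of uniqueness and of convergence to self-similarity
for the parabolic-elliptic Keller-Segel equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit two theorems of Ega\~na and Mischler on free energy solutions of
the parabolic-elliptic Keller-Segel equation in the plane.

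(1) We give a short proof of uniqueness, for every mass. The dissipation of
the free energy places any solution in $L^4_tL^{4/3}_x$, and in that space
uniqueness follows from the Duhamel formula and fractional integration in
time. No renormalization, smoothing effect or entropy estimate is needed.

(2) For mass below $8\pi$, we use the same two ingredients, together with the
spectral gap of Campos and Dolbeault, to recover the optimal rate of
convergence to the self-similar profile. A second moment suffices, where a
moment of order larger than $3$ was required.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The main purpose of this note is to give a short proof of the theorem of
Ega\~na and Mischler \cite{EM} that free energy solutions of the planar
Keller-Segel equation are unique. That proof is contained in
Sections~\ref{sec:apost} and~\ref{sec:uniq}. As an application, we also
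shorten the proof of their theorem on the long time behaviour and weaken its
hypothesis.

The equation describes a density $f=f(t,x)\ge0$ of cells which diffuse and
attract one another through a chemical signal (see \cite{BDP} for
background). It reads
\begin{equation}\label{eq:KS}
\partial_tf=\Delta f+\Div(fV_f)\quad\text{in }(0,T^*)\times\R^2,
\qquad f(0)=f_0,
\end{equation}
where
\[
V_f:=\KK*f,\qquad \KK:=\nabla\kappa,\qquad \kappa(z):=\frac1{2\pi}\log|z|,
\qquad\text{so that}\quad \Div V_f=f .
\]
We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$,
$\langle x\rangle:=(1+|x|^2)^{1/2}$ and $M_2(f):=\int|x|^2f$. The initial
datum satisfies
\begin{equation}\label{eq:f0}
f_0\ge0,\qquad M:=\int f_0<\infty,\qquad M_2(f_0)<\infty,\qquad
f_0\log f_0\in L^1(\R^2).
\end{equation}
The free energy, its dissipation and the Fisher information are
\[
\FF(f):=\int f\log f+\frac12\int f\,(\kappa*f),\quad
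\DD(f):=\int f\,|\nabla\log f+V_f|^2,\quad
I(f):=\int f\,|\nabla\log f|^2 .
\]
As usual, $\nabla\log f$ means $\nabla f/f$ on $\{f>0\}$, and $\DD(f)$, $I(f)$
are infinite unless $f\in W^{1,1}_{loc}$. Defining $\DD$ through
$\nabla\sqrt f$ gives the same notion, see Remark~\ref{rem:sqrt}. We work with
the solutions of \cite{EM}.

\begin{defin}\label{def:sol}
A weak (or free energy) solution on $(0,T^*)$ is a function $f\ge0$, belonging
to $L^\infty(0,T;L^1)\cap C([0,T];\DD'(\R^2))$ for all $T<T^*$, such that for
all $t\in[0,T^*)$
\begin{gather}
\int f(t)=M,\qquad M_2(f(t))=M_2(f_0)+2\sigma t,\qquad
\sigma:=2M-\frac{M^2}{4\pi},\label{eq:moments}\\
\FF(f(t))+\int_0^t\DD(f(s))\,ds\le\FF(f_0),\label{eq:energy}
\end{gather}
and such that for all $\varphi\in C^2_c([0,T^*)\times\R^2)$
\begin{equation}\label{eq:weak}
\int f_0\,\varphi(0)=\int_0^{T^*}\!\!\int
f\,\bigl\{(\nabla\log f+V_f)\cdot\nabla\varphi-\partial_t\varphi\bigr\}.
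\end{equation}
\end{defin}

Such solutions exist, with $T^*=\infty$ when $M\le8\pi$, see \cite{BDP,BCM}.
The main result is the uniqueness theorem of \cite{EM}.

\begin{theo}\label{theo:uniq}
Let $f_0$ satisfy \eqref{eq:f0}, with arbitrary mass. Two weak solutions with
initial datum $f_0$ coincide as long as both are defined.
\end{theo}

For bounded solutions this is due to Carrillo, Lisini and Mainini \cite{CLM}.
The proof in \cite{EM}, modelled on \cite{FHM}, compares two solutions in the
norm $\sup_tt^{1/4}\|f(t)\|_{4/3}$, as in \cite{BA,Br}. Most of the effort
goes into showing that this norm is small for short times. Starting from a
bound on $\int I(f)\,dt$, one passes through the DiPerna-Lions commutator
lemma, an $L\log^2L$ estimate, $L^p$ estimates, a regularity bootstrap, the
Nash inequality and a logarithmic interpolation. The later proof of Liu and
Wang \cite{LW} also rests on refined hypercontractivity. Bedrossian and
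Masmoudi \cite{BM} allow measures as initial data, but finiteness of the above
norm is part of their notion of solution. The recent work \cite{LM} relies on
\cite{EM} for planar data of finite energy.

Our observation is that no bound pointwise in time is needed. Since
$\|f\|_{4/3}^4\le M^3I(f)$, the Fisher information already controls the scale
invariant norm of $L^4(0,T;L^{4/3})$. Being an integral in time, this norm is
automatically small on short intervals, and two solutions can be compared in
it directly. The only tools are the Sobolev inequality
\begin{equation}\label{eq:Sob}
\|u\|_2\le\|\nabla u\|_1\qquad\forall\,u\in W^{1,1}(\R^2),
\end{equation}
and the Hardy-Littlewood-Sobolev inequality \cite[Theorem 4.3]{LL}, used once
in space and once in time:
\begin{equation}\label{eq:HLS}
\|V_h\|_4\le C\|h\|_{4/3},\qquad
\bigl\||t|^{-3/4}*\phi\bigr\|_{L^4(\R)}\le C\|\phi\|_{L^2(\R)} .
\end{equation}

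Both halves of the argument have classical models. Uniqueness in scale
invariant space-time classes by fractional integration in time goes back to
Fabes, Jones and Rivi\`ere \cite{FJR} for the Navier-Stokes equations. Related
uniqueness classes appear in \cite{KSY} for the Keller-Segel system and in
\cite{BRZ} for the vorticity equation. The bound on $I(f)$ is obtained by
expanding the square in $\DD(f)$, as in \cite{EM}. We do this on small balls
carrying little mass, in the manner of Struwe \cite{St}. The localization
justifies the integration by parts, and it removes the need for a uniform
entropy bound, so that all masses are treated at once.

\medskip
We turn to the long time behaviour when $0<M<8\pi$. In the self-similar
variables
\begin{equation}\label{eq:g}
g(\tau,x):=e^{2\tau}f(t,e^\tau x),\qquad e^{2\tau}=1+2t,
\end{equation}
the equation becomes $\partial_\tau g=\Delta g+\Div(xg+gV_g)$. We denote by
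$G$ its stationary solution of mass $M$.

\begin{theo}\label{theo:rate}
Let $0<M<8\pi$ and $A>0$. There is a constant $C=C(M,A)$ such that every
global weak solution of mass $M$ with $\FF(f_0)\le A$ and $M_2(f_0)\le A$
satisfies
\[
\|g(\tau)-G\|_{4/3}\le C\,e^{-\tau}\qquad\forall\,\tau\ge1 .
\]
\end{theo}

The solutions $G(\cdot-e^{-\tau}z)$, $z\in\R^2$, show that the rate is optimal.
Theorem~\ref{theo:rate} is proved in \cite{EM} under a bound on a moment of
order $k>3$. We take from the literature the same facts as \cite{EM}: the
logarithmic Hardy-Littlewood-Sobolev inequality, the uniqueness of $G$, and
the spectral gap of Campos and Dolbeault \cite{CD} in a space with Gaussian
weight. A covering argument of quasi-compactness type replaces the theory of
enlargement of functional spaces of \cite{GMM}. The idea of treating the
linearized semigroup as a compact perturbation of the Fokker-Planck semigroup
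is due to Gallay and Wayne \cite{GW} for the vorticity equation; see \cite{BM}
for an adaptation to the Keller-Segel equation. The regularity theorem of
\cite{EM} (smoothness, energy identity, uniform moment and $W^{2,\infty}$
bounds), on which both results are built there, is neither used nor reproved
here.

\medskip
Section~\ref{sec:apost} contains the bound on the Fisher information, and
Section~\ref{sec:uniq} completes the proof of Theorem~\ref{theo:uniq}.
Theorem~\ref{theo:rate} is proved in Section~\ref{sec:rate}.

\section{An a posteriori estimate}\label{sec:apost}

We begin with an inequality in which time plays no role.

\begin{lem}\label{lem:Fisher}
Let $0\le f\in L^1(\R^2)$ have mass $M$ and satisfy $\DD(f)<\infty$. Let $r>0$
be such that
\begin{equation}\label{eq:small}
\int_{B(y,r)}f\le\frac18\qquad\forall\,y\in\R^2 .
\end{equation}
Then, with a universal constant $C$,
\[
I(f)\le2\,\DD(f)+CMr^{-2}\qquad\text{and}\qquad\|f\|_{4/3}^4\le M^3I(f).
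\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:Fisher}]
Put $V:=V_f$, $b:=\sqrt f\,\nabla\log f$ and $a:=b+\sqrt f\,V$, so that
$\DD(f)=\|a\|_2^2$ and $I(f)=\|b\|_2^2$. We have
$f\in W^{1,1}_{loc}\subset L^2_{loc}$. Hence $V\in L^4_{loc}$ by
\eqref{eq:HLS}, the distant part of $f$ producing a bounded field. It follows
that $b=a-\sqrt f\,V\in L^2_{loc}$ and $\nabla f=\sqrt f\,b\in L^{4/3}_{loc}$.
Thus, for $\chi\in C_c^\infty(B(y,r))$, every term of the pointwise identity
\[
\chi^2|a|^2=\chi^2|b|^2+2\nabla(\chi^2f)\cdot V+f\,|\chi V-2\nabla\chi|^2
-4f|\nabla\chi|^2
\]
is integrable. Since $\Div V=f$, mollifying $\chi^2f\in W^{1,4/3}\cap L^2$
gives $\int\nabla(\chi^2f)\cdot V=-\int\chi^2f^2$. Therefore
\[
\int\chi^2|b|^2\le\int\chi^2|a|^2+2\int\chi^2f^2+4\int f|\nabla\chi|^2 .
\]
By \eqref{eq:Sob} for $u=\chi f$, the Cauchy-Schwarz inequality and
\eqref{eq:small},
\[
\int\chi^2f^2\le\Bigl(\int_{B(y,r)}\sqrt f\;\bigl|\chi b+\sqrt f\,\nabla\chi\bigr|\Bigr)^2
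\le\frac14\int\chi^2|b|^2+\frac14\int f|\nabla\chi|^2 .
\]
The two inequalities yield
\[
\int\chi^2|b|^2\le2\int\chi^2|a|^2+9\int f|\nabla\chi|^2 .
\]
Take $\chi(x)=r^{-1}\chi_1((x-y)/r)$, where $\chi_1\in C_c^\infty(B(0,1))$ is
fixed with $\|\chi_1\|_2=1$, and integrate over $y\in\R^2$. This gives the
first claim, with $C=9\|\nabla\chi_1\|_2^2$. Finally, by the H\"older
inequality and \eqref{eq:Sob},
\[
\|f\|_{4/3}^4\le M^2\|f\|_2^2\le M^2\|\sqrt f\,b\|_1^2\le M^3I(f).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:L4}
Every weak solution satisfies $I(f)\in L^1(0,T)$ and $f\in L^4(0,T;L^{4/3})$
for all $T<T^*$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:L4}]
The free energy of a density with finite entropy and second moment is finite,
so \eqref{eq:energy} gives $\DD(f)\in L^1(0,T)$. By Lemma~\ref{lem:Fisher}, it
suffices to find one radius $r$ for which \eqref{eq:small} holds at all times
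$t\in[0,T]$.

If there is none, there are $t_n\in[0,T]$ and $y_n\in\R^2$ with
$\int_{B(y_n,1/n)}f(t_n)>1/8$. We may assume that $t_n\to t$ and
$y_n\to y\in\R^2\cup\{\infty\}$. As $f(t)$ is an integrable function of mass
$M$, there is $\varphi\in C_c^\infty(\R^2\setminus\{y\})$ with
$0\le\varphi\le1$ and $\int f(t)\varphi>M-1/8$. For large $n$ the support of
$\varphi$ misses $B(y_n,1/n)$, so that $\int f(t_n)\varphi<M-1/8$. This
contradicts the continuity of $f$ in $\DD'(\R^2)$.
\end{proof}

\begin{rem}\label{rem:sqrt}
This remark only concerns the meaning of $\DD$. One may prefer to read
$\DD(f)<\infty$ as $u:=\sqrt f\in W^{1,1}_{loc}$ and
$a:=2\nabla u+uV_f\in L^2$. For $f$ with finite mass and second moment, this
implies $f\in W^{1,1}_{loc}$. Indeed, $\Phi:=\kappa*f\in W^{1,1}_{loc}$ is
locally bounded above, so $2\nabla(ue^{\Phi/2})=ae^{\Phi/2}\in L^2_{loc}$, and
$ue^{\Phi/2}\in L^p_{loc}$ for all $p<\infty$. As $\Delta\Phi\in L^1$, also
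$e^{-\Phi/2}\in L^p_{loc}$ for all $p<\infty$ by \cite{BrM}. Hence the same
holds for $u$. Then $2\nabla u=a-uV_f\in L^{3/2}_{loc}$, and
$u^2\in W^{1,1}_{loc}$.
\end{rem}

\section{Uniqueness - Proof of Theorem~\ref{theo:uniq}}\label{sec:uniq}

\step{Step 1. The Duhamel formula.}
Let $f$ be a weak solution and $0\le t_0<t\le T<T^*$. By Lemma~\ref{lem:L4}
and the bound $\|fV_f\|_1\le\|f\|_{4/3}\|V_f\|_4\le C\|f\|_{4/3}^2$, the
functions $f$, $\nabla f$ and $fV_f$ are integrable on $(0,T)\times\R^2$. From
\eqref{eq:weak} and the continuity of $f$ in $\DD'(\R^2)$ we get
\[
\int f(t)\varphi(t)-\int f(t_0)\varphi(t_0)
=\int_{t_0}^t\!\int f\,(\partial_s\varphi+\Delta\varphi)-fV_f\cdot\nabla\varphi
\]
for $\varphi\in C_c^\infty([t_0,t]\times\R^2)$. By a cutoff in $x$, we may take
$\varphi(s)=e^{(t-s)\Delta}\psi$ with $\psi\in C_c^\infty(\R^2)$. Hence
\begin{equation}\label{eq:mild}
f(t)=e^{(t-t_0)\Delta}f(t_0)+\int_{t_0}^t\Div e^{(t-s)\Delta}(fV_f)(s)\,ds
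\quad\text{in }\DD'(\R^2).
\end{equation}

\step{Step 2. Comparison of two solutions.}
In view of Lemma~\ref{lem:L4} and Step~1, Theorem~\ref{theo:uniq} is the case
$t_0=0$ of the following statement, in which no sign is assumed.

\begin{lem}\label{lem:mild}
For a given $f(t_0)$, equation \eqref{eq:mild} has at most one solution in
$L^4(t_0,T;L^{4/3})$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:mild}]
The gradient of the heat kernel has $L^{4/3}$ norm $Ct^{-3/4}$. The Young and
H\"older inequalities and \eqref{eq:HLS} therefore give
\begin{equation}\label{eq:bil}
\|\Div e^{t\Delta}(fV_h)\|_{4/3}\le C_0\,t^{-3/4}\|f\|_{4/3}\|h\|_{4/3}.
\end{equation}
Let $f_1,f_2$ be two solutions. The functions $w:=\|f_1-f_2\|_{4/3}$ and
$z:=\|f_1\|_{4/3}+\|f_2\|_{4/3}$ belong to $L^4(t_0,T)$. Since
$f_1V_{f_1}-f_2V_{f_2}=(f_1-f_2)V_{f_1}+f_2V_{f_1-f_2}$, we have
\[
w(t)\le C_0\int_{t_0}^t(t-s)^{-3/4}z(s)\,w(s)\,ds .
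\]
Let $t_1\in[t_0,T]$ be the largest time such that $w=0$ a.e.\ on $(t_0,t_1)$,
and suppose $t_1<T$. On $J:=(t_1,t_1+\eps)$, the second inequality in
\eqref{eq:HLS} gives
\[
\|w\|_{L^4(J)}\le C\|zw\|_{L^2(J)}\le C\|z\|_{L^4(J)}\|w\|_{L^4(J)} .
\]
For small $\eps$ we have $C\|z\|_{L^4(J)}<1$, so $w=0$ a.e.\ on $J$. This
contradicts the choice of $t_1$, and proves both the lemma and
Theorem~\ref{theo:uniq}.
\end{proof}

\section{Self-similar behaviour - Proof of Theorem~\ref{theo:rate}}
\label{sec:rate}

In this section $f$ is as in Theorem~\ref{theo:rate}, and constants depend only
on $M$ and $A$ unless otherwise indicated. The perturbation $h:=g-G$ solves
\begin{equation}\label{eq:h}
\partial_\tau h=\Delta h+\Div(xh)+\Div(\BB h+hV_h),\qquad
\BB h:=hV_G+GV_h ,
\end{equation}
and the linearized equation is obtained by dropping $hV_h$. We first state the
results that we quote.

\begin{theo}\label{theo:known}
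Let $0<M<8\pi$, and consider densities $g\ge0$ of mass $M$ with finite entropy
and second moment.

{\rm(i)} {\rm(Logarithmic Hardy-Littlewood-Sobolev inequality \cite{CL})}
They satisfy
\[
\FF(g)\ge\Bigl(1-\frac M{8\pi}\Bigr)\int g\log g-C(M).
\]

{\rm(ii)} {\rm(\cite{BDP,BKLN})} For exactly one of them, denoted by $G$, the
function $G\,e^{|x|^2/2+\kappa*G}$ is constant. It is smooth and
$0<G\le Ce^{-|x|^2/4}$.

{\rm(iii)} {\rm(\cite{CD})} Let $E:=L^2(\R^2,G^{-1}dx)$. For $h_0\in E$ of
integral zero, the linearized equation has a solution $h\in C([0,\infty);E)$
with $h(0)=h_0$ and $\|h(\tau)\|_E\le Ce^{-\tau}\|h_0\|_E$.
\end{theo}

We work in the spaces
\[
X:=L^1(\langle x\rangle^{3/2}dx)\cap L^3\subset L^{4/3},\qquad
X_0:=\Bigl\{h\in X;\ \int h=0\Bigr\}.
\]
Since $\KK\in L^{3/2}+L^\infty$, we have
\begin{equation}\label{eq:X}
\bigl\||\KK|*|h|\bigr\|_\infty\le C\|h\|_X,\qquad
\|h'V_h\|_X\le C\|h'\|_X\|h\|_X,\qquad\|\BB h\|_X\le C\|h\|_X .
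\end{equation}
We show that $g$ comes close to $G$ in a bounded time, then that the linearized
flow decays in $X_0$, and finally that the nonlinear flow does too.

\begin{lem}\label{lem:entry}
We have $\|g(\tau)\|_{4/3}\le C$ for $\tau\ge1$. Moreover, for every $\delta>0$
there is $T_\delta=T_\delta(M,A)$ such that $\|g(\tau_0)-G\|_X\le\delta$ for
some $\tau_0\le T_\delta$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:entry}]
{\sl Step 1. The rescaled dissipation.}
Let $\DD_*(g):=\int g\,|\nabla\log g+x+V_g|^2$. We claim that
\begin{equation}\label{eq:apriori}
M_2(g)\le C,\qquad\int_0^\infty\DD_*(g)\,d\tau\le C,\qquad
I(g)\le2\DD_*(g)+C\quad\text{for a.e. }\tau .
\end{equation}
By \eqref{eq:moments} and the change of variables \eqref{eq:g},
\[
M_2(g)=\sigma+e^{-2\tau}(M_2(f_0)-\sigma),\qquad\FF(g)=\FF(f)+\sigma\tau,
\qquad\DD(g)\,d\tau=\DD(f)\,dt,
\]
with $\sigma>0$. For a.e.\ $\tau$, Lemma~\ref{lem:L4} gives $\sqrt g\in H^1$,
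hence $g\in X$. Then $\int x\cdot\nabla g=-2M$ and, by symmetrization,
$\int g\,x\cdot V_g=M^2/4\pi$. Expanding the square, we find
\begin{equation}\label{eq:DD}
\DD_*(g)=\DD(g)+M_2(g)-2\sigma .
\end{equation}
Thus \eqref{eq:energy} implies
\[
\FF(g(\tau))+\int_0^\tau\DD_*(g)\le\FF(f_0)+\tfrac12M_2(f_0).
\]
Theorem~\ref{theo:known}(i) and the inequality
$g(\log g)_-\le|x|^2g+e^{-|x|^2}$ now bound both $\int_0^\infty\DD_*(g)$ and
$\sup_\tau\int g(\log g)_+$. In particular
$\int_{B(y,r)}g\le\pi r^2\lambda+C/\log\lambda$ for all $\lambda>1$. So
$g(\tau)$ satisfies \eqref{eq:small} with some $r=r(M,A)$, and
Lemma~\ref{lem:Fisher} and \eqref{eq:DD} give the last bound in
\eqref{eq:apriori}.

\step{Step 2. The $L^{4/3}$ bound.}
We adapt Leray's lower bound on blow-up rates \cite{Le}. Let
$N(t):=\|f(t)\|_{4/3}$ and $c:=1/(32C_0)$. Suppose that $s<t$ and
$(t-s)^{1/4}N(s)\le c$. By \eqref{eq:bil}, the right-hand side of
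\eqref{eq:mild} with $t_0=s$ defines a contraction of the ball of radius
$2N(s)$ in $C([s,t];L^{4/3})$. Its fixed point is $f$ by Lemma~\ref{lem:mild},
so $N(t)\le2N(s)$. Consequently $N(s)\ge\min\{N(t)/2,\,c(t-s)^{-1/4}\}$ for all
$s<t$, and
\[
\int_0^{1/2}\min\Bigl\{\frac{tN(t)^4}{16},\frac{c^4}\theta\Bigr\}\,d\theta
\le\int_{t/2}^tN(s)^4\,ds .
\]
The right-hand side is the integral of $\|g\|_{4/3}^4\le M^3I(g)$ over a
$\tau$-interval of length at most $1$, so it is bounded by \eqref{eq:apriori}.
Since $1/\theta$ is not integrable at $0$, we get $tN(t)^4\le C$. Hence
$\|g(\tau)\|_{4/3}^4=(1+2t)N(t)^4\le C$ for $\tau\ge1$.

\step{Step 3. Approach to $G$.}
Suppose that no $T_\delta$ exists. By \eqref{eq:apriori}, there are then
densities $g_n$ of mass $M$, with $M_2(g_n)$ and $I(g_n)$ bounded, such that
$\DD_*(g_n)\to0$ and $\|g_n-G\|_X>\delta$. The functions $u_n:=\sqrt{g_n}$ are
bounded in $H^1\cap L^2(|x|^2dx)$. A subsequence converges to some $u$ weakly
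in $H^1$ and strongly in $L^2$, hence also in
$L^6\cap L^2(\langle x\rangle^{3/2}dx)$ by interpolation. Thus
$g_n\to\bar g:=u^2$ in $X$, and $V_{g_n}\to V_{\bar g}$ uniformly. From
\[
\|2\nabla u_n+(x+V_{g_n})u_n\|_2^2=\DD_*(g_n)\to0
\]
we obtain $2\nabla u+(x+V_{\bar g})u=0$. So $\bar g\,e^{|x|^2/2+\kappa*\bar g}$
is constant, and $\bar g=G$ by Theorem~\ref{theo:known}(ii), a contradiction.
\end{proof}

Let $\Gamma_\tau$ be the centred Gaussian density with covariance
$(1-e^{-2\tau})\,\mathrm{Id}$. The semigroup $P_\tau$ of the Fokker-Planck
operator $h\mapsto\Delta h+\Div(xh)$ is given by
\[
P_\tau h=\int\Gamma_\tau(\cdot-e^{-\tau}y)\,h(y)\,dy,\qquad
P_\tau\Div F=\int k_{\tau,y}\cdot F(y)\,dy,
\]
where $k_{\tau,y}:=e^{-\tau}(\nabla\Gamma_\tau)(\cdot-e^{-\tau}y)$. It is
strongly continuous on $X$, and for $0<\tau\le T$ the Young inequality gives
\begin{equation}\label{eq:P}
\|P_\tau\Div F\|_X\le C_T\,\tau^{-1/2}\|F\|_X,\qquad
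\|P_\tau\Div F\|_3\le C_T\,\tau^{-2/3}\|F\|_2 .
\end{equation}
We define the linearized semigroup $S_\tau$ on $X$ by
\begin{equation}\label{eq:S}
S_\tau h=P_\tau h+\int_0^\tau P_s\Div(\BB S_{\tau-s}h)\,ds .
\end{equation}
This equation has a unique solution. Indeed, by \eqref{eq:X} and \eqref{eq:P},
the integral operator has norm at most $1/2$ on $C([0,T];X)$ with the norm
$\sup_\tau e^{-\lambda\tau}\|\cdot\|_X$, when $\lambda$ is large. Note that
$S_\tau$ preserves $X_0$.

\begin{lem}\label{lem:linear}
For $h\in X_0$ and $\tau\ge0$ we have $\|S_\tau h\|_X\le Ce^{-\tau}\|h\|_X$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
{\sl Step 1. Decay on a dense subspace.}
Let $h\in C_c^\infty\cap X_0$. The operator $\BB$ is bounded on $L^1$, because
$|\KK|*G$ is bounded, and the first estimate in \eqref{eq:P} holds in $L^1$ as
well. So \eqref{eq:S} has only one solution in $C([0,T];L^1)$, and $S_\tau h$
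is the solution given by Theorem~\ref{theo:known}(iii). As
$E\subset L^1(\langle x\rangle^{3/2}dx)\cap L^2$, it is $O(e^{-\tau})$ in these
two spaces. Moreover
\[
\|\BB S_\tau h\|_2\le\|V_G\|_\infty\|S_\tau h\|_2+C\|G\|_4\|S_\tau h\|_{4/3}
=O(e^{-\tau}).
\]
Writing \eqref{eq:S} between the times $\tau-1$ and $\tau$ and using
\eqref{eq:P}, we get the same decay in $L^3$. Hence
\begin{equation}\label{eq:dense}
\sup_{\tau\ge0}e^\tau\|S_\tau h\|_X<\infty\qquad\forall\,h\in C_c^\infty\cap X_0 .
\end{equation}

\step{Step 2. The operator $S_\tau-P_\tau$ is compact on $X$.}
For fixed $\tau$ we have
\[
(S_\tau-P_\tau)h=\int_0^\tau\!\!\int k_{s,y}\cdot(\BB S_{\tau-s}h)(y)\,dy\,ds .
\]
By \eqref{eq:P}, the region $s<\eps$ contributes an operator of norm
$O(\sqrt\eps)$. The contribution of $|y|>R$ tends to $0$ in operator norm as
$R\to\infty$, because
\[
\|\mathbf 1_{|y|>R}\,\BB h\|_X\le
\Bigl(\sup_{|y|>R}|V_G|+C\|\mathbf 1_{|y|>R}\,G\|_X\Bigr)\|h\|_X .
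\]
For $\eps\le s\le\tau$ and $|y|\le R$, the components of $\pm k_{s,y}$ form a
compact subset of $X$. The remaining contribution maps the unit ball into a
fixed multiple of the closed convex hull of that set, which is compact.

\step{Step 3. Conclusion.}
For $\tau\ge1$ and $z\in\R^2$ we have
\[
\|\Gamma_\tau(\cdot-z)-\Gamma_\tau+z\cdot\nabla\Gamma_\tau\|_X\le C|z|^{3/2},
\]
by the Taylor formula if $|z|\le1$ and by the triangle inequality otherwise.
Taking $z=e^{-\tau}y$ and integrating against $h\in X_0$, we get
\[
\Bigl\|P_\tau h+e^{-\tau}\nabla\Gamma_\tau\cdot\int y\,h(y)\,dy\Bigr\|_X
\le Ce^{-3\tau/2}\|h\|_X .
\]
Fix $\tau_1\ge1$ with $Ce^{-\tau_1/2}\le1/4$, and let
$U:=e^{\tau_1}S_{\tau_1}$ act on $X_0$. By the last estimate and Step~2, $U$ is
the sum of a compact operator on $X_0$ and an operator of norm at most $1/4$.
Since $C_c^\infty\cap X_0$ is dense in $X_0$, the image under $U$ of the unit
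ball is covered by finitely many balls of radius $1/2$ with centres
$h_1,\dots,h_m\in C_c^\infty\cap X_0$. Therefore, by \eqref{eq:dense},
\[
\|U^{n+1}\|\le\max_i\|U^nh_i\|_X+\tfrac12\|U^n\|\le C+\tfrac12\|U^n\| .
\]
So the powers of $U$ are bounded. As $S_\tau$ is bounded for $\tau\le\tau_1$,
the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:rate}]
{\sl Step 1. One unit of time.}
Consider the integral form of \eqref{eq:h},
\[
h(\tau)=P_\tau h_0+\int_0^\tau P_{\tau-s}\Div(\BB h+hV_h)(s)\,ds,
\]
in $C([0,1];X)$ with the weighted norm used for \eqref{eq:S}. The linear part
of the integral has norm at most $1/2$, and the quadratic part comes from a
bounded bilinear map, by \eqref{eq:X} and \eqref{eq:P}. By the contraction
principle, there is $\delta_0>0$ such that for $\|h_0\|_X\le\delta_0$ there is
a solution with
\begin{equation}\label{eq:local}
\sup_{0\le\tau\le1}\|h(\tau)\|_X\le C\|h_0\|_X,\qquad
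\|h(1)-S_1h_0\|_X\le C\|h_0\|_X^2 .
\end{equation}
Suppose that $h_0=g(\tau')-G$ for some $\tau'$. In the original variables,
$G+h(\cdot-\tau')$ is a distributional solution of the Keller-Segel equation
which is continuous with values in $L^1\cap L^3$. It satisfies \eqref{eq:mild},
whose derivation did not use the sign. By Lemma~\ref{lem:mild},
$h(\tau)=g(\tau'+\tau)-G$ on $[0,1]$.

\step{Step 2. Iteration.}
Let $\delta>0$, take $\tau_0\le T_\delta$ from Lemma~\ref{lem:entry}, and put
$h_n:=g(\tau_0+n)-G$ and $y_n:=e^n\|h_n\|_X$. Each $h_n$ has integral zero. As
long as $\|h_j\|_X\le\delta_0$ for all $j<n$, the identity
\[
h_n=S_nh_0+\sum_{j<n}S_{n-1-j}(h_{j+1}-S_1h_j),
\]
Lemma~\ref{lem:linear} and \eqref{eq:local} give, for some $C_1=C_1(M)\ge1$,
\[
y_n\le C_1\delta+C_1\sum_{j<n}e^{-j}y_j^2 .
\]
Choose $\delta$ with $2C_1\delta\le\delta_0$ and $8C_1^2\delta\le1$. By
induction, $y_n\le2C_1\delta$ for all $n$. With \eqref{eq:local}, this yields
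\[
\|g(\tau)-G\|_{4/3}\le C\|g(\tau)-G\|_X\le Ce^{T_\delta}e^{-\tau}
\qquad\forall\,\tau\ge\tau_0 .
\]
The remaining times $1\le\tau\le\tau_0\le T_\delta$ are covered by the first
assertion of Lemma~\ref{lem:entry}.
\end{proof}

\end{document}
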